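\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bx}{\mathbf{x}}

\title{\LARGE \bf Secret Keys and Tree Packing in a Pairwise Independent Network: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the pairwise independent network model, each pair of terminals has its own pair of correlated sources, and a subset of the terminals wishes to extract a secret key by public discussion. Nitinawarat, Ye, Barg, Narayan and Reznik proved that the maximum rate of Steiner tree packing in an associated multigraph is an achievable key rate. They also proved that it equals both the secret key capacity and a partition upper bound when the subset has two members or contains every terminal. We give a short proof of these theorems from first principles. The theorems of Menger and of Nash-Williams and Tutte are both replaced by a single exchange step, applied to an optimal fractional packing with the fewest saturated edges. Secrecy is verified by one application of the chain rule. Neither linear programming duality nor communication for omniscience is used.
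\end{abstract}

\section{Introduction}

Consider $m$ terminals, any two of which have access to a pair of correlated signals, with the signals of different pairs being independent. The terminals may hold a public discussion of any length. At its end, those in a prescribed set $A$ should agree on a secret key (SK), a nearly uniform random string about which the discussion reveals almost nothing. The other terminals act as helpers. The best possible key rate is the SK capacity.

This is the pairwise independent network (PIN) model of Ye and Reznik \cite{YR}. It belongs to the family of source models studied for two terminals by Maurer \cite{Mau93} and by Ahlswede and Csisz\'ar \cite{AC}, and for many terminals by Csisz\'ar and Narayan \cite{CN}.

Nitinawarat, Ye, Barg, Narayan and Reznik \cite[Theorems 3.3 and 3.4]{NYBNR} showed that the SK capacity of a PIN model is at least the maximum rate at which Steiner trees for $A$ can be packed in an associated multigraph. When $A$ has two members or contains all the terminals, they showed that both quantities equal an upper bound defined by partitions of the terminals. Their proof draws on four earlier results: the partition bound of \cite{CN}, the two-terminal key theorem \cite{Mau94}, Menger's theorem \cite{Men}, and the tree packing theorem of Nash-Williams \cite{NW} and Tutte \cite{Tut}. The recent treatment in \cite{TKB} likewise rests on \cite{CN,NW,Tut}. Tightness of the partition bound in these two cases is now known for general sources \cite{CZ,PB}, but those proofs start from the omniscience formula of \cite{CN} and do not produce a tree packing.

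The two graph theorems count trees exactly, whereas a capacity depends only on their rate. This suggests a question: {\em Can a tight partition be read directly off an optimal packing, once trees are allowed fractional weights?}

It can, by the same argument for paths and for spanning trees. Take an optimal fractional packing that saturates as few edges as possible. The components of the unsaturated edges give the partition, because a tree that crossed it too often could be rerouted to free a saturated edge. Fractional packings also simplify the protocol. Each tree receives its own share of the observations, so that every step uses a fresh block and secrecy follows from the chain rule.

The device of working with edges that every optimal packing saturates comes from Ford and Fulkerson's original proof of the max-flow min-cut theorem \cite{FF}. For spanning trees, the closest argument we know is that of Albin {\em et al.} \cite{Alb}, who obtain the partition from a quadratic minimization. Our two information theoretic lemmas are known. We prove them so that the whole argument is on the page.

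Section II fixes the model. Section III.A contains the two lemmas, Section III.B the Steiner tree lower bound, and Section III.C the exchange argument that shows tightness. Section IV compares the proof with earlier ones.

\section{Preliminaries}

Let $\cM=\{1,\ldots,m\}$, $m\ge2$, be the set of terminals, and let $\cE$ be the edge set of the complete graph on $\cM$. Each edge $e=\{i,j\}$ carries a pair $(X_{ij},X_{ji})$ of finite-valued random variables (rvs), and these pairs are mutually independent. The {\em weight} of $e$ is the mutual information
\[
 w_e=I(X_{ij}\wedge X_{ji}).
\]
Terminal $i$ observes $\tilde X_i^n$, which consists of $n$ independent and identically distributed (i.i.d.) repetitions of $\tilde X_i=(X_{ij},\ j\ne i)$. The public communication is a finite sequence $\bF=(F_1,F_2,\ldots)$ of messages. Each $F_t$ is a function of its sender's observation and of $F^{t-1}=(F_1,\ldots,F_{t-1})$. Throughout, $A\subseteq\cM$ has at least two members, and logarithms are binary.

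We use the definitions of \cite{CN,NYBNR}. A rv $K$ is {\em $\epsilon$-recoverable} from $Z$ if some function of $Z$ equals $K$ with probability at least $1-\epsilon$.

\medskip
\textbf{Definition 1:} A rv $K$ with values in a finite set $\cK$ is an {\em $\epsilon$-SK} for $A$ if it is $\epsilon$-recoverable from $(\tilde X_i^n,\bF)$ for every $i\in A$, and
\[
 s(K;\bF)\triangleq\log|\cK|-H(K|\bF)\le\epsilon .
\]

\textbf{Definition 2:} A rate $R$ is {\em achievable} if there are $\epsilon_n$-SKs for $A$ with $\epsilon_n\to0$ and $\frac1n\log|\cK^{(n)}|\to R$. The supremum of the achievable rates is the {\em SK capacity} $C(A)$.

\medskip
A partition $\cP$ of $\cM$ is {\em admissible} if it has at least two atoms and each of them meets $A$. Let $\cE(\cP)$ be the set of edges that {\em cross} $\cP$, i.e., that join different atoms, and let $w(\cP)$ be their total weight. The {\em partition bound} is
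\[
 C^{ub}(A)=\min_{\cP\text{ admissible}}\ \frac{w(\cP)}{|\cP|-1}.
\]

We write $\|Z\|$ for the number of bits in a binary string $Z$ of fixed length, and $\oplus$ for bitwise addition modulo 2. Besides the basic properties of entropy and Jensen's inequality, we use two textbook facts. Fano's inequality says that $H(K|Z)\le1+\epsilon\log|\cK|$ if $K$ is $\epsilon$-recoverable from $Z$. Hoeffding's inequality says that, for fixed $\gamma>0$, a sum of $N$ i.i.d. bounded rvs is farther than $N\gamma$ from its mean with probability exponentially small in $N$.

\section{Results}

With $\tau(A)$ denoting the maximum rate of Steiner tree packing, we show that
\[
 \tau(A)\le C(A)\le C^{ub}(A)
\]
for every $A$, and then that $C^{ub}(A)\le\tau(A)$ if $|A|=2$ or $A=\cM$. Theorem 3.3 below is Theorem 3.3 (i) of \cite{NYBNR}. Theorem 3.4 below comprises Theorems 3.3 (ii) and 3.4 of \cite{NYBNR}.

\subsection{SK Capacity: Two Standard Lemmas}

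The first lemma is the upper bound of \cite{CN,YR}. We prove it by the familiar method of a quantity that public discussion cannot increase (cf. \cite{CMS,NT}).

\medskip
{\em \textbf{Lemma 3.1:} For a PIN model, $C(A)\le C^{ub}(A)$.}

\medskip
{\bf Proof:} Fix an admissible $\cP$ with $k$ atoms. For $B\subseteq\cM$ let $Y_B=(\tilde X_i^n,\ i\in B)$, and for a rv $Z$ put
\[
 D(Z)=\sum_{B\in\cP}H(Y_B|Z)-H(Y_\cM|Z)\ \ge\ 0 .
\]
If $Z$ is constant, then $D(Z)=nw(\cP)$ by the independence of the pairs: a crossing edge $e$ contributes $nw_e$, and any other edge contributes $0$. For every finite-valued rv $W$,
\begin{equation}
 D(Z)-D(Z,W)\ge\sum_{B\in\cP}I(Y_B\wedge W|Z)-H(W|Z), \label{eq:drop}
\end{equation}
since $I(Y_\cM\wedge W|Z)\le H(W|Z)$.

For $Z=F^{t-1}$ and $W=F_t$, the term of the sender's atom equals $H(W|Z)$, so the right side of (\ref{eq:drop}) is nonnegative. Hence $D(\bF)\le nw(\cP)$.

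Now let $Z=\bF$ and let $W=K$ be an $\epsilon$-SK. Every atom meets $A$, so by Fano's inequality every term of the sum is at least $H(K|\bF)-1-\epsilon\log|\cK|$. Therefore
\begin{align*}
 nw(\cP)&\ge D(\bF)-D(\bF,K)\\
 &\ge(k-1)(\log|\cK|-\epsilon)-k(1+\epsilon\log|\cK|).
\end{align*}
Dividing by $n$, with $\epsilon=\epsilon_n\to0$, shows that every achievable rate is at most $w(\cP)/(k-1)$. \qed

\medskip
The second lemma is the two-terminal key theorem \cite{Mau93,AC,Mau94}, which \cite{NYBNR} quotes. Its proof combines Slepian--Wolf binning \cite{SW} with privacy amplification \cite{BBCM,Hay}.

\medskip
{\em \textbf{Lemma 3.2:} Let $X,Y$ be finite-valued rvs, let $0\le R<I(X\wedge Y)$, and let $\eta>0$. For all large $N$ and every integer $0\le b\le NR$, there are fixed-length binary strings $S$ and $L$, both functions of $X^N$, such that $\|L\|=b$, $L$ is $\eta$-recoverable from $(Y^N,S)$, and}
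\begin{equation}
 H(S,L)\ge\|S\|+\|L\|-\eta. \label{eq:pair}
\end{equation}

{\bf Proof:} Put $\gamma=(I(X\wedge Y)-R)/4$, $a=\lfloor N(H(X|Y)+2\gamma)\rfloor$ and $\ell=a+b$, so that $\ell\le N(H(X)-2\gamma)$. Give each possible value $\bx$ of $X^N$ an independent, uniformly random $\ell$-bit label $h(\bx)$. Let $S$ be the first $a$ bits of $h(X^N)$, and $L$ the rest.

The decoder lists all $\bx$ with $P(\bx|Y^N)\ge2^{-N(H(X|Y)+\gamma)}$ and picks one whose label begins with $S$. The list has at most $2^{N(H(X|Y)+\gamma)}$ members, and contains $X^N$ with probability $1-o(1)$. By the union bound, the probability of missing $X^N$, averaged over $h$, is at most $o(1)+2^{1-N\gamma}$.

For fixed $h$, let $Q_h$ be the distribution of $h(X^N)$. For each $\bx$ we have $\mathbb{E}_hQ_h(h(\bx))\le P(\bx)+2^{-\ell}$. Jensen's inequality then gives
\begin{align*}
 \mathbb{E}_h[\ell-H(Q_h)]
 &=\sum_{\bx}P(\bx)\,\mathbb{E}_h\log\big(2^\ell Q_h(h(\bx))\big)\\
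 &\le\sum_{\bx}P(\bx)\log\big(1+2^\ell P(\bx)\big)\\
 &\le\log(1+2^{-N\gamma})+(\ell+1)\,p_N,
\end{align*}
where $p_N=\Pr\{P(X^N)>2^{-N(H(X)-\gamma)}\}$ is exponentially small by Hoeffding's inequality. The error probability and $\ell-H(Q_h)$ are nonnegative, and the mean of their sum tends to $0$ uniformly in $b$. So for large $N$, some $h$ makes both at most $\eta$. \qed

\subsection{SK Capacity and Steiner Tree Packing}

\textbf{Definition 3:} A {\em Steiner tree} for $A$ is a tree whose vertices include $A$. Let $G^{(n)}$ be the multigraph on $\cM$ with $\lfloor nw_e\rfloor$ copies of each $e\in\cE$. The largest number of edge disjoint Steiner trees for $A$ in $G^{(n)}$ is denoted by $\mu(A,G^{(n)})$.

\medskip
Let $\cT$ be the set of Steiner trees for $A$ in the complete graph on $\cM$, each regarded as a set of edges. A {\em fractional packing} is a family $\lambda=(\lambda_T,\ T\in\cT)$ of nonnegative numbers whose {\em loads} satisfy
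\[
 \lambda(e)\triangleq\sum_{T\ni e}\lambda_T\le w_e,\qquad e\in\cE .
\]
Its {\em value} is $\sum_T\lambda_T$. The fractional packings form a nonempty compact set, so there is a largest value $\tau(A)$. We call a packing of this value {\em optimal}.

Given edge disjoint Steiner trees in $G^{(n)}$, assigning $1/n$ to each yields a fractional packing. Conversely, for any fractional packing, $\lfloor n\lambda_T\rfloor$ copies of every $T$ fit together into $G^{(n)}$. Hence $n\tau(A)-|\cT|\le\mu(A,G^{(n)})\le n\tau(A)$, and so
\begin{equation}
 \tau(A)=\sup_{n\in\mathcal{N}}\frac1n\,\mu(A,G^{(n)}) \label{eq:rate}
\end{equation}
for every infinite set $\mathcal{N}$ of positive integers. In \cite{NYBNR} the weights are taken to be rational, and $\mathcal{N}$ consists of the $n$ for which all $nw_e$ are integers. We need no such assumption.

\medskip
{\em \textbf{Theorem 3.3:} For a PIN model and every $A$,}
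\[
 C(A)\ge\sup_{n\in\mathcal{N}}\frac1n\,\mu(A,G^{(n)}).
\]

{\em Remark:} Passing a key along a tree by modulo 2 sums is the method of \cite{CN,YR,NYBNR}. Here we divide the observations among the trees before any key is formed. The secrecy calculation is then valid whether or not the terminals decode correctly.

\medskip
{\bf Proof:} Fix an optimal $\lambda$, $0<\theta<1$ and $\eta>0$. Consider only the trees with $\lambda_T>0$; their edges have positive weight. For each such $T$ and each $e\in T$, reserve a block of $N=\lfloor n\lambda_T/w_e\rfloor$ repetitions of the pair on $e$. Since $\lambda(e)\le w_e$, the blocks can be chosen disjoint, and they are then mutually independent. Put $b_T=\lfloor\theta n\lambda_T\rfloor$. As $b_T/N\to\theta w_e<w_e$, Lemma 3.2 applies to each block with $b=b_T$ once $n$ is large.

Treat the trees one at a time. Root $T$ at any vertex and take its edges in breadth-first order, one per step. In the step for an edge from a parent $i$ to a child $j$, terminal $i$ computes $(S,L)$ from its side of the block and announces $S$. Terminal $j$ then estimates $L$.
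\begin{itemize}
\item On the first edge of $T$, the string $L$ is declared to be the key $K_T$, and nothing more is sent.
\item On each later edge, $i$ already holds an estimate $V$ of $K_T$. It announces $L\oplus V$, and $j$ adds its estimate of $L$ to obtain an estimate of $K_T$.
\end{itemize}
Let $K$ be the concatenation of the $K_T$, and let $q$ be the total number of steps, which does not depend on $n$. With probability at least $1-q\eta$ every $L$ is decoded correctly, and then every terminal in $A$ has $K$.

For secrecy, let $Z_t=(S,L\oplus V)$ be the string formed in step $t$, with $V=0$ on the first edge of a tree. The bits of $Z_1,\ldots,Z_q$ are exactly the bits of $K$ and $\bF$. Both $V$ and $Z_1,\ldots,Z_{t-1}$ are functions of the blocks of earlier steps, while $(S,L)$ is independent of those blocks. Conditioning on those blocks and using (\ref{eq:pair}), we get
\[
 H(Z_t|Z_1,\ldots,Z_{t-1})\ge H(S,L)\ge\|Z_t\|-\eta .
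\]
By the chain rule, $H(K,\bF)\ge\|K\|+\|\bF\|-q\eta$. Since $H(\bF)\le\|\bF\|$,
\[
 s(K;\bF)=\|K\|-H(K,\bF)+H(\bF)\le q\eta .
\]
Thus $K$ is a $q\eta$-SK for all large $n$, and $\|K\|/n\to\theta\tau(A)$. As $\eta$ was arbitrary, $\theta\tau(A)$ is achievable. Let $\theta\to1$ and use (\ref{eq:rate}). \qed

\subsection{SK Capacity and Packing for $|A|=2$ and $A=\cM$}

{\em \textbf{Theorem 3.4:} For a PIN model with $|A|=2$ or $A=\cM$,}
\[
 C(A)=\sup_{n\in\mathcal{N}}\frac1n\,\mu(A,G^{(n)})=C^{ub}(A).
\]

{\bf Proof:} By Lemma 3.1, Theorem 3.3 and (\ref{eq:rate}), it suffices to find an admissible $\cP$ with $w(\cP)\le(|\cP|-1)\tau(A)$.

Call an edge $e$ {\em saturated} if $\lambda(e)=w_e$. Choose an optimal $\lambda$ with the fewest saturated edges, and let $U$ be the graph on $\cM$ formed by the unsaturated edges. No component of $U$ contains $A$, for otherwise $U$ would contain a Steiner tree $T$, and $\lambda_T$ could be increased.

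If $A=\cM$, let $\cP$ be the partition into components of $U$. If $|A|=2$, say $A=\{1,2\}$, let $\cP=\{B,B^c\}$, where $B$ is the component of $U$ containing $1$. In both cases $\cP$ is admissible, and every edge that crosses it is saturated.

For each $T\in\cT$ there is a Steiner tree $T'\subseteq T\cup U$ that crosses $\cP$ exactly $|\cP|-1$ times:
\begin{itemize}
\item If $A=\cM$, take a spanning tree of each component of $U$, and join these into one tree by $|\cP|-1$ edges of $T$.
\item If $A=\{1,2\}$, let $v$ be the last vertex in $B$ on the path from $1$ to $2$ in $T$. Follow a path in $U$ from $1$ to $v$, and then follow $T$ from $v$ to $2$.
\end{itemize}
Suppose that some $T$ with $\lambda_T>0$ crosses $\cP$ more than $|\cP|-1$ times. Then $T'$ omits a saturated edge $f$ of $T$. Move a small positive amount from $\lambda_T$ to $\lambda_{T'}$. The value does not change. Loads rise only on $T'\setminus T\subseteq U$, and these edges stay unsaturated if the amount is small enough. But $f$ is no longer saturated, contrary to the choice of $\lambda$.

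So every tree with $\lambda_T>0$ crosses $\cP$ at most $|\cP|-1$ times, and
\begin{align*}
 w(\cP)=\sum_{e\in\cE(\cP)}\lambda(e)
 &=\sum_{T\in\cT}\lambda_T\,|T\cap\cE(\cP)|\\
 &\le(|\cP|-1)\,\tau(A).
\end{align*}
This completes the proof. \qed

\section{Discussion}

One exchange suffices in Theorem 3.4 because a small shift does not use up an unsaturated edge. In an integer packing, an exchange that frees one edge occupies another, and a proof must control a succession of exchanges. Kaiser's short proof of the Nash-Williams--Tutte theorem \cite{Kai} does so with a sequence of nested partitions and a lexicographic order on decompositions of the graph. The SK problem needs none of this, since by (\ref{eq:rate}) rounding costs only a bounded number of trees. We do not recover the integer theorems themselves.

The fractional min--max formulas inside Theorem 3.4 are classical, and they have other direct proofs. For spanning trees one can combine linear programming duality with an analysis of minimum spanning trees (cf. \cite{Cho,Che}). One can also minimize the sum of the squared edge loads and examine the most heavily loaded edges \cite{Alb,AKP}, which leads to a partition with the same crossing property as ours. The proof above needs no duality theorem, no edge lengths and no property of minimum spanning trees, and it handles paths at the same time. For paths it is a shortened form of the argument in \cite{FF}. Indeed, the average of two optimal packings saturates only the edges that both do, so our $\lambda$ saturates exactly the edges saturated by every optimal packing. We know of no earlier use of this choice to treat both cases together, although a step so elementary may be folklore.

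The proof also shows where helpers cause trouble. For an arbitrary $A$, the argument for $A=\cM$ goes through unchanged if every component of $U$ meets $A$. A component made up of helpers alone makes the partition into components inadmissible. When $|A|=2$, such components can simply be absorbed into $B^c$. No general remedy exists, since the inequality in Theorem 3.3 can be strict \cite{NN}.

Finally, \cite{NYBNR} contains two propositions besides its two theorems. One specializes the general capacity formula of \cite{CN} to the PIN model, and the other concerns a compromised terminal. They are neither used nor reproved here.

\end{document}
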